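\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem{Step}{Step}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hr}{\mathrm{H}}
\newcommand{\Wr}{\mathrm{W}}
\newcommand{\Ib}{\mathbf{I}}
\newcommand{\Wb}{\mathbf{W}}
\newcommand{\Qb}{\mathbf{Q}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\KW}{\mathrm{KW}}
\newcommand{\kw}{\mathrm{kw}}
\newcommand{\upi}{\underline{\pi}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ch}{ch}
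\DeclareMathOperator{\im}{im}

\title[Separating components by quadratic bundles]{Separating real components by quadratic forms on vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth real variety of dimension $d$. Benoist and Lerbet proved that $2^{d-n}$ kills the cokernel of the higher signature morphism defined on $\Hr^c(X,\Ib^n)$. We show that, at the prime $2$, this remains true if one only allows classes that come from the Witt groups of $X$. The signatures of a nondegenerate quadratic form on a vector bundle over $X$ can be arbitrary multiples of $2^d$, and $2^{d+1}$ kills the Witt groups of $X$ when $X(\R)$ is empty. In every dimension, these two bounds are optimal for smooth projective varieties, up to a factor linear in $d$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a smooth variety of pure dimension $d$ over $\R$, and $\Lc$ is a line bundle on $X$. A nondegenerate quadratic form on a vector bundle over $X$ has a signature at each real point. This defines a morphism on the Witt group
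\begin{equation}\label{global}
\Wr(X)\to \Hr^0(X(\R),\Z).
\end{equation}
Knebusch asked whether its cokernel is finite \cite{Kn}. This was proved by Mah\'e \cite{Ma} for affine varieties and by Houdebine and Mah\'e \cite{HM} for projective ones. Karoubi, Schlichting and Weibel bounded its exponent by $2^{3d/2+O(1)}$ \cite[Theorem 8.6]{KSW}.

Sharper results are known for the sheafified version of \eqref{global}. Let $\Wb$ be the Witt sheaf and let $\Ib^n$ be the powers of its fundamental ideal. Dividing signatures by $2^n$ yields the \emph{higher signature morphisms}
\begin{equation}\label{higher}
\sign^c_{n,X}:\Hr^c(X,\Ib^n(\Lc))\to \Hr^c(X(\R),\Z(\Lc)),
\end{equation}
where $\Z(\Lc)$ is the orientation sheaf of $\Lc(\R)$. For $0\leq n\leq d$, Benoist and Lerbet showed that $2^{d-n}$ kills the cokernel of \eqref{higher} \cite[Theorem 1.5]{BL}. The case of the unramified Witt group $\Wr_{\mathrm{nr}}(X)=\Hr^0(X,\Wb)$ is due to Lerbet \cite{Le}. They also showed that their bound is optimal, with projective examples when $d-c\leq 4$ \cite[Theorem 1.6]{BL}.

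We lift their bound from sheaf cohomology to Witt groups (see \S\ref{introupper}), and we show that the stronger statement is close to optimal for projective varieties of any dimension (see \S\ref{introlower}).

\subsection{Upper bounds}\label{introupper}

Balmer's groups $\Wr^i(X,\Lc)$ are the abutment of a Zariski descent spectral sequence, with $E_2^{p,q}=\Hr^p(X,\Wb(\Lc))$ if $4\mid q$ and $E_2^{p,q}=0$ otherwise. We call a class in $\Hr^c(X,\Ib^n(\Lc))$ \emph{global} if its image in $E_2^{c,0}$ is a permanent cycle. When $c=0$, this means that it comes from a nondegenerate $\Lc$-valued quadratic form on a vector bundle over $X$.

\begin{thm}[Theorem \ref{thglobal}]\label{A}
Let $c\geq 0$ and $0\leq n\leq d$. The cokernel of the restriction of $\sign^c_{n,X}$ to global classes is killed by $2^{d-n}m$ for some odd integer $m$. If $c=0$, one can take $m=1$. In particular, $2^d$ kills the cokernel of \eqref{global}.
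\end{thm}

The power of $2$ is best possible, by \cite[Theorem 1.6]{BL}. As the cokernel of \eqref{higher} is $2$-primary torsion, Theorem \ref{A} contains \cite[Theorem 1.5]{BL}. The restriction to global classes matters: there are varieties for which the cokernel of the signature has order at most $4d$ on $\Wr_{\mathrm{nr}}(X)$ and at least $2^{d/2}$ on $\Wr(X)$ (see Proposition \ref{propquadrics}).

Our method also controls kernels. For instance, it extends Pfister's bound on the torsion of the Witt ring of a nonreal function field to the variety itself.

\begin{thm}[Theorem \ref{thkernel}]\label{B}
If $X(\R)=\varnothing$, then $2^{d+1}\,\Wr^i(X,\Lc)=0$ for all $i$.
\end{thm}

\subsection{Projective varieties}\label{introlower}

Our second goal is to obtain projective examples with no restriction on the dimension.

\begin{thm}[Theorem \ref{thdivisible} and Corollary \ref{corlower}]\label{C}
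Fix $d\geq 4$. There exist smooth projective geometrically connected varieties $X$ and $Y$ of dimension $d$ over $\R$ with the following properties.
\begin{enumerate}
\item[(i)] The cokernel of \eqref{global} has exponent at least $2^{d-1}/d$, and at least $2^{d-2}$ if $d-2$ is a power of $2$.
\item[(ii)] One has $Y(\R)=\varnothing$, and $\Wr(Y)$ has exponent at least $2^{d-1}/d$.
\end{enumerate}
\end{thm}

The largest exponent of the cokernel of \eqref{global} among smooth projective varieties of dimension $d$ therefore lies between $2^{d-1}/d$ and $2^d$. We have not been able to close this gap.

\begin{quest}
For $d\geq 5$, is the exponent $2^d$ attained by a smooth projective variety of dimension $d$?
\end{quest}

Theorem \ref{C} concerns $\Wr(X)$. It does not answer \cite[Question 1.8]{BL}, which concerns $\Wr_{\mathrm{nr}}(X)$.

\subsection{Methods}

In Section \ref{secspectrum}, we lift the filtration by the $\Ib^n$ to the motivic spectrum representing Witt groups. This relies on Bachmann's work \cite{Ba1}, and is inspired by the relation between slices and the fundamental ideal found by R\"ondigs and \O stv\ae r \cite{RO}. In Section \ref{secbounds}, we split the signature morphism on the $d$-th step of this filtration. The geometric input is the equivariant fundamental class of $X(\R)$, used as in \cite[Remark 1.6\,(ii)]{BW} and \cite[Theorem 4.1]{BL}. The examples of Section \ref{secprojective} combine a Godeaux--Serre construction with approximation in the style of Nash and Tognoli, and their signatures are constrained by the equivariant index theorem.

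\section{A filtered Witt spectrum}\label{secspectrum}

\subsection{Recollections on motivic spectra}

Let $\SH$ be the stable motivic $\infty$-category over $\R$. We write $E[j]$ for simplicial shifts and set $E\{n\}:=E\wedge\mathbb{G}_m^{\wedge n}$. We use Morel's homotopy $t$-structure \cite{Mo1}. Its heart consists of the homotopy modules $F=(F^n)_{n\in\Z}$, and its homotopy objects are denoted by $\upi_i(E)$. Postnikov towers converge, because smooth varieties have finite Nisnevich cohomological dimension. The Hopf map and $\rho:=-[-1]$ give natural maps $\eta:E\{1\}\to E$ and $\rho:E\to E\{1\}$, with $\eta\rho=\rho\eta=1-\langle-1\rangle$.

A spectrum is \emph{effective} if it lies in the localizing subcategory generated by the $\Sigma^\infty U_+$ with $U$ smooth. We say that $E$ is \emph{negative} if $\upi_i(E)^0=0$ for all $i$. Any map from an effective spectrum to a negative one is zero.

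We need three homotopy modules: the Witt sheaf $\Wb$, placed in all degrees, its submodule $\Ib=(\Ib^n)$, where $\Ib^n=\Wb$ for $n\leq 0$, and $\Hs=(\Hs^n(\Z/2))$. The map $\eta$ is invertible on $\Wb$. On $\Ib$, it is the inclusion $\Ib^{n+1}\subset\Ib^n$, and $\rho$ is multiplication by $2$. Let $M$ be the effective spectrum representing motivic cohomology mod $2$. The Milnor conjectures \cite{OVV,Vo1} give $\upi_0(M)=\Hs$ and cofiber sequences
\begin{equation}\label{milnor}
\Ib\{1\}\xrightarrow{\eta}\Ib\to\Hs
\qquad\text{and}\qquad
M\to\Hs\to M\{-1\}[2].
\end{equation}
The spectrum $M\{-1\}$ is negative. Moreover, the motivic Steenrod algebra has no nonzero element of weight $0$ and degree $\geq 2$ \cite{Vo2}. Hence
\begin{equation}\label{vanishing}
[M,\Hs[j]]=[M,M[j]]=0\quad\text{for }j\geq 2.
\end{equation}

Let $f_0\Ib$ be the effective cover of $\Ib$. By \cite[Theorem 17]{Ba1}, the map $f_0\Ib\to\Ib$ is an isomorphism on $\upi_0$, and the map $f_0\Ib\to f_0\Hs=M$ is an isomorphism on $\upi_i$ for $i\neq 0$. So $f_0\Ib\to\Ib$ and $M\to\Hs$ have the same cofiber, and we get a cofiber sequence
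\begin{equation}\label{bachmann}
f_0\Ib\to\Ib\to M\{-1\}[2].
\end{equation}

\subsection{Construction of the spectrum}

Set $\Qb:=\Wb/\Ib$. It is a negative homotopy module.

\begin{lem}\label{lemext}
One has $[\Ib,\Qb[j]]=0$ for $j\geq 4$.
\end{lem}

\begin{proof}
Since $\Qb$ is negative, \eqref{bachmann} shows that $[\Ib,\Qb[j]]=[M,\Qb\{1\}[j-2]]$. Applying the snake lemma to the action of $\eta$ on $0\to\Ib\to\Wb\to\Qb\to 0$ yields an exact sequence $0\to\Hs\to\Qb\{1\}\to\Qb\to 0$. As $M$ is effective and $\Qb$ is negative, our group is $[M,\Hs[j-2]]$. It vanishes by \eqref{vanishing}.
\end{proof}

Let $\KW$ be the spectrum representing Balmer's Witt groups \cite{Ho}, and let $\kw$ be its connective cover. The nonzero homotopy objects of $\kw$ are $\upi_{4k}(\kw)=\Wb$ for $k\geq 0$.

\begin{prop}\label{propI}
There exists a map $\Ic\to\kw$ in $\SH$ that is injective on all homotopy objects, with image $\Ib\subset\Wb$ in each degree $4k\geq 0$. Its cofiber is negative.
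\end{prop}

\begin{proof}
We construct compatible maps $\Ic^{(m)}\to\kw_{\leq 4m}$ with the analogous property, starting with the inclusion $\Ib\to\Wb$ for $m=0$. The spectrum $\kw_{\leq 4m+4}$ is the fiber of a map $\kw_{\leq 4m}\to\Wb[4m+5]$. Since $\Ic^{(m)}$ is an iterated extension of the $\Ib[4k]$ for $0\leq k\leq m$, Lemma \ref{lemext} shows that the composition
$$\Ic^{(m)}\to\kw_{\leq 4m}\to\Wb[4m+5]\to\Qb[4m+5]$$
vanishes. We may therefore choose a commutative square
$$\begin{array}{ccc}
\Ic^{(m)}&\longrightarrow&\Ib[4m+5]\\
\downarrow&&\downarrow\\
\kw_{\leq 4m}&\longrightarrow&\Wb[4m+5].
\end{array}$$
Define $\Ic^{(m+1)}\to\kw_{\leq 4m+4}$ by taking horizontal fibers, and set $\Ic:=\lim_m\Ic^{(m)}$. The nonzero homotopy objects of the cofiber of $\Ic\to\kw$ are copies of $\Qb$, so this cofiber is negative.
\end{proof}

We fix such a map and we let $J$ be the cofiber of $\eta:\Ic\{1\}\to\Ic$. By \eqref{milnor}, its nonzero homotopy objects are $\upi_{4k}(J)=\Hs$ for $k\geq 0$. We do not claim that $J$ is the direct sum of the $\Hs[4k]$. The next lemma will serve as a substitute.

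\begin{lem}\label{lemmu}
For each $k\geq 0$, there exists a map $\mu_k:M[4k]\to J$ that induces the identity of $\Hs$ on $\upi_{4k}$.
\end{lem}

\begin{proof}
Lift the map $M[4k]\to\Hs[4k]$ along the Postnikov tower of $J_{\geq 4k}$. The successive obstructions lie in the groups $[M,\Hs[4l+1]]$ with $l\geq 1$, which vanish by \eqref{vanishing}.
\end{proof}

\section{Exponent bounds}\label{secbounds}

In this section, we prove Theorems \ref{A} and \ref{B}.

\subsection{Sheaves of spectra on $X$}

For $U\subset X$ open, let $T_U\in\SH$ be the Thom spectrum of the virtual bundle $\Lc|_U-\Oc_U$. For $E\in\SH$ and $n\in\Z$, the mapping spectra
$$E_n(U):=\mathrm{map}(T_U,E\{n\})\quad\text{and}\quad E_\infty(U):=\mathrm{map}(T_U,E[\rho^{-1}])$$
define Zariski sheaves of spectra on $X$. As $T_U$ is compact, $E_\infty$ is the colimit of the $E_n$ along $\rho$. The Zariski and Nisnevich cohomology of a homotopy module agree \cite[Chapter 5]{Mo2}, so the homotopy sheaves of $E_n$ are the twisted sheaves $\upi_i(E)^n(\Lc)$. Since $X$ is noetherian of finite dimension, equivalences can be checked on homotopy sheaves.

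By d\'evissage \cite{Gi}, one has $\pi_{-i}\KW_0(X)=\Wr^i(X,\Lc)$. The sheaf $\Ic_0\simeq\kw_0$ is the connective cover of $\KW_0$. It follows that
\begin{equation}\label{witt}
\pi_j\Ic_0(X)=\Wr^{-j}(X,\Lc)\quad\text{for }j\geq 0,
\end{equation}
and that the permanent cycles in $\Hr^c(X,\Wb(\Lc))$ are the classes that lift to $\pi_{-c}\Ic_0(X)$.

Let $\iota:X(\R)\to X$ be the inclusion. The morphisms $\sign_n:\Ib^n(\Lc)\to\iota_*\Z(\Lc)$ commute with $\rho$, and they are isomorphisms for $n>d$ (Jacobson \cite{Ja}; see \cite[Corollary 2.33]{Le} for the twisted case). Their reductions mod $2$ are the morphisms $\Hs^n\to\iota_*\Z/2$ given by evaluation at real points \cite[(4.2)]{BL}. We may thus identify
\begin{equation}\label{colimits}
\Ib_\infty=\iota_*\Z(\Lc)\quad\text{and}\quad\Hs_\infty=\iota_*\Z/2.
\end{equation}
As $\Hr^c(X,\iota_*\Z(\Lc))=\Hr^c(X(\R),\Z(\Lc))$ \cite[Proposition 2.26]{Le}, the morphism $\sign^c_{n,X}$ is the natural map $\pi_{-c}\Ib_n(X)\to\pi_{-c}\Ib_\infty(X)$.

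\subsection{Sections of signature morphisms}

The following lemma is a derived version of \cite[Theorem 4.1]{BL}.

\begin{lem}\label{lemgysin}
There exists a map $s:\iota_*\Z/2\to M_d$ whose composition with $M_d\to\Hs_d\to\Hs_\infty$ is the identity.
\end{lem}

\begin{proof}
Set $G:=\mathrm{Gal}(\C/\R)$, and let $\mathcal{C}$ be the sheaf of complexes $U\mapsto R\Gamma_G(U(\C),\Z/2)$. It computes \'etale cohomology \cite{Co}. The Thom isomorphism for $M$ and the Beilinson--Lichtenbaum theorem \cite{Vo1} identify $M_d$ with $(\tau^{\leq d}\mathcal{C})[d]$, which is the connective cover of $\mathcal{C}[d]$.

The submanifold $U(\R)\subset U(\C)$ has real codimension $d$. Its equivariant Gysin map gives morphisms
$$R\Gamma(U(\R),\Z/2)\to R\Gamma_G(U(\R),\Z/2)\to R\Gamma_G(U(\C),\Z/2)[d]$$
that are natural in $U$. They define a map $\iota_*\Z/2\to R\iota_*\Z/2\to\mathcal{C}[d]$. As its source is connective, it lifts to a map $s:\iota_*\Z/2\to M_d$.

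On $\pi_0$, this map sends the characteristic function of a component $V$ of $U(\R)$ to the equivariant fundamental class of $V$. This class vanishes at the real points outside $V$. At a point of $V$, it restricts to the Euler class of the sum of $d$ sign representations, which generates $\Hr^d(G,\Z/2)$. This proves the lemma.
\end{proof}

\begin{thm}\label{thsection}
The map $\Ic_n\to\Ic_\infty$ is an equivalence for $n>d$, and it has a section for $n=d$.
\end{thm}

\begin{proof}
On each nonzero homotopy sheaf, this map is $\sign_n$. The first assertion follows. Apply the natural transformation $(-)_d\to(-)_\infty$ to the cofiber sequence $\Ic\{1\}\to\Ic\to J$. By the first assertion, it is an equivalence on $\Ic\{1\}$. The square
$$\begin{array}{ccc}
\Ic_d&\longrightarrow&J_d\\
\downarrow&&\downarrow\\
\Ic_\infty&\longrightarrow&J_\infty
\end{array}$$
is therefore cartesian, and it suffices to construct a section of its right vertical arrow. Lemmas \ref{lemmu} and \ref{lemgysin} provide maps
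\begin{equation}\label{composite}
\bigoplus_{k\geq 0}\iota_*\Z/2[4k]\xrightarrow{\ \oplus s[4k]\ }\bigoplus_{k\geq 0}M_d[4k]\xrightarrow{\ (\mu_k)\ }J_d\to J_\infty.
\end{equation}
By \eqref{colimits}, the nonzero homotopy sheaves of the source and of the target of \eqref{composite} are copies of $\iota_*\Z/2$, in degrees $4k\geq 0$. In such a degree, \eqref{composite} induces the composition $\iota_*\Z/2\to\Hs^d\to\iota_*\Z/2$ of Lemma \ref{lemgysin}, which is the identity. Hence \eqref{composite} is an equivalence, and $J_d\to J_\infty$ has a section.
\end{proof}

\subsection{Real realization}

Let $r$ be the real realization functor. Bachmann proved that it induces an equivalence between $\SH[\rho^{-1}]$ and the category of topological spectra \cite[Theorem 35 and Proposition 36]{Ba2}. The spectrum $r(T_X)$ is the Thom spectrum of $\Lc(\R)-\R$ over $X(\R)$, and it is finite. Naturally in $E\in\SH$, we thus have
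\begin{equation}\label{realization}
\pi_{-c}E_\infty(X)=r(E)^c(X(\R),\Lc):=[r(T_X),r(E)[c]].
\end{equation}
Set $\ell:=r(\Ic)$. Taking $X$ to be a point shows that $r(\Ib)=\Hr\Z$, and that the nonzero homotopy groups of $\ell$ are $\pi_{4k}\ell=\Z$ for $k\geq 0$. (Compare with Bannwart's computation of the real realization of very effective Hermitian K-theory \cite{Ban}.)

\begin{lem}\label{lemodd}
The cokernel of $\pi_{-c}\Ic_\infty(X)\to\pi_{-c}\Ib_\infty(X)$ is finite of odd order. It vanishes if $c=0$.
\end{lem}

\begin{proof}
By \eqref{realization}, this morphism is induced by the map $\ell\to\Hr\Z$, which is bijective on $\pi_0$. The group $\Hr\Z^0(X(\R),\Lc)$ has one generator for each component of $X(\R)$ on which $\Lc(\R)$ is trivial. These generators lift to stable cohomotopy, hence to $\ell$. This settles the case $c=0$.

In general, consider the unit-preserving map $\mathrm{MSL}\to\KW$ of Panin and Walter \cite{PW1,PW2}. It lifts to $\kw$ because $\mathrm{MSL}$ is connective. It then lifts to $\Ic$ by Proposition \ref{propI}, because $\mathrm{MSL}$ is effective. As $r(\mathrm{MSL})=\mathrm{MSO}$ \cite[\S 4]{BH}, we obtain maps $\mathrm{MSO}\to\ell\to\Hr\Z$ that are bijective on $\pi_0$. After localization at $2$, the spectrum $\mathrm{MSO}$ is a sum of Eilenberg--MacLane spectra \cite{Wa}. So $\ell_{(2)}\to\Hr\Z_{(2)}$ has a section. Our cokernel is finitely generated and vanishes after localization at $2$, hence it is finite of odd order.
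\end{proof}

\begin{thm}\label{thglobal}
Let $m$ be the order of the cokernel in Lemma \ref{lemodd}, and let $0\leq n\leq d$. For every $\xi\in\Hr^c(X(\R),\Z(\Lc))$, there exists a global class in $\Hr^c(X,\Ib^n(\Lc))$ whose image by $\sign^c_{n,X}$ is $2^{d-n}m\xi$.
\end{thm}

\begin{proof}
The class $m\xi$ lifts to $\pi_{-c}\Ic_\infty(X)$. By Theorem \ref{thsection}, it further lifts to a class $\alpha\in\pi_{-c}\Ic_d(X)$. Let $\beta\in\Hr^c(X,\Ib^d(\Lc))$ be the image of $\alpha$, so that $\sign^c_{d,X}(\beta)=m\xi$. The image of $\beta$ in $\Hr^c(X,\Wb(\Lc))$ lifts to $\eta^d\alpha\in\pi_{-c}\Ic_0(X)$, so it is a permanent cycle. The image of $\beta$ in $\Hr^c(X,\Ib^n(\Lc))$ is therefore global. It has the required signature, since $\sign_n=2^{d-n}\sign_d$ on $\Ib^d(\Lc)$.
\end{proof}

By \eqref{witt} and \eqref{realization}, the map $\Ic_0\to\Ic_\infty$ induces morphisms
\begin{equation}\label{total}
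\Wr^{-j}(X,\Lc)\to\ell^{-j}(X(\R),\Lc)\quad\text{for }j\geq 0.
\end{equation}

\begin{thm}\label{thkernel}
The kernel of \eqref{total} is killed by $2^{d+1}$, and its cokernel is killed by $2^d$. If $X(\R)=\varnothing$, then $2^{d+1}$ kills $\Wr^i(X,\Lc)$ for all $i\in\Z$.
\end{thm}

\begin{proof}
The element $\eta\rho=1-\langle-1\rangle$ acts as $2$ on both sides of \eqref{total}. If $x$ is in the kernel, then $\rho^{d+1}x=0$ in $\pi_j\Ic_{d+1}(X)$ by Theorem \ref{thsection}. Hence $2^{d+1}x=\eta^{d+1}\rho^{d+1}x=0$. Any $y$ in the target lifts to some $\alpha\in\pi_j\Ic_d(X)$, by the same theorem, and \eqref{total} sends $\eta^d\alpha$ to $(\rho\eta)^dy=2^dy$. The last assertion follows from the first, since Witt groups are $4$-periodic.
\end{proof}

\section{Projective varieties with few signatures}\label{secprojective}

In this section, we prove Theorem \ref{C}. We only use one property of a nondegenerate quadratic form $q$ on a vector bundle over $X$. A maximal $G$-stable real subbundle on which $\mathrm{Re}(q)$ is positive definite is a real $G$-vector bundle $E_q$ on $X(\C)$, and the trace of complex conjugation $\sigma$ on its fiber at a real point is the signature of $q$ at that point (see \cite[\S 2]{KSW}).

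\subsection{Bundles with small Chern character}

\begin{lem}\label{lemmanifold}
For all $k\geq 1$, there exist a closed connected oriented manifold $V$ of dimension $2k$ and a complex vector bundle $F$ of rank $k$ on $V$, such that $c_1(F),\dots,c_{k-1}(F)$ are torsion and $\int_Vc_k(F)$ is odd.
\end{lem}

\begin{proof}
Let $p:P\to BU(k)$ be the homotopy fiber of
$$(c_1,\dots,c_{k-1}):BU(k)\to\prod_{0<i<k}K(\Q,2i).$$
Then $\Hr^*(P,\Q)=\Q[c_1,\dots,c_k]/(c_1,\dots,c_{k-1})$. Let $z\in\Hr_{2k}(BU(k),\Z)$ be the class that takes the value $1$ on $c_k$ and the value $0$ on the other monomials in the $c_i$. Rationally, $z$ comes from $P$.

The homotopy fiber of $p$ is a product of spaces $K(\Q,2i-1)$, so $p$ induces isomorphisms in homology with finite coefficients. The relative integral homology groups of $p$ are therefore $\Q$-vector spaces. Consequently, $z$ vanishes in relative homology and lifts to $\Hr_{2k}(P,\Z)$. An odd multiple of this lift is represented by a closed oriented manifold (Thom; see \cite[\S 15]{CF}). Let $V$ be a component of this manifold on which $c_k$ has odd degree, and let $F$ be the pullback of the universal bundle.
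\end{proof}

\subsection{Algebraic models}

\begin{prop}\label{propmodel}
Let $V$ be a closed connected orientable manifold of dimension $d$, and let $F$ be a complex vector bundle of rank $k\geq 1$ on $V$. There exist a smooth projective variety $X$ of pure dimension $d$ over $\R$, and a complex vector bundle $\widetilde F$ on $X(\C)$ with a $\C$-linear lift of the action of $G$, such that:
\begin{enumerate}
\item[(i)] the canonical bundle $K_X$ is a square in $\mathrm{Pic}(X)$;
\item[(ii)] $X(\R)$ is the disjoint union of two copies $V_+$ and $V_-$ of $V$, on each of which $\widetilde F$ restricts to $F$ with the trivial action of $G$.
\end{enumerate}
\end{prop}

\begin{proof}
We fix a large integer $e$ and we argue in three steps.

\begin{Step}
We embed $V$ in a variety carrying an equivariant bundle.
\end{Step}

Consider the real weighted projective space whose coordinates are a Hermitian $e\times e$ matrix $A$, of weight $2$, and a vector $u\in\mathbb{A}^e$, of weight $1$. Let $\overline B$ be the closed subvariety where $\mathrm{rk}(A)\leq k$. Let $B\subset\overline B$ be the smooth open subset where $\mathrm{rk}(A)=k$ and $u\neq 0$. Its complement has codimension $\min(e,2e-2k+1)$, which is $>d+1$ as $e$ is large.

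A point of $B(\C)$ is a pair $(A,u)$, with $A$ a complex matrix of rank $k$ and $u\in\C^e$ a unit vector, modulo $(A,u)\sim(\lambda^2A,\lambda u)$ for $|\lambda|=1$. One has $\sigma(A,u)=(A^*,\bar u)$. Let $\widetilde F$ be the bundle of triples $(A,u,v)$ with $v\in\im(A)$, modulo $(A,u,v)\sim(\lambda^2A,\lambda u,\lambda v)$. The polar decomposition of $A$ provides an isometry $U_A:\im(A^*)\to\im(A)$, which satisfies $U_{A^*}=U_A^{-1}$ and $U_{\lambda^2A}=\lambda^2U_A$. The formula
$$\sigma(A,u,v):=(A^*,\bar u,U_A^{-1}v)$$
therefore defines a $\C$-linear action of $G$ on $\widetilde F$.

Choose embeddings $F\subset V\times\C^e$ and $\epsilon:V\to\R^{e-3}$, and let $A_x$ be the orthogonal projector onto $F_x$. The map $x\mapsto[A_x:(1,\epsilon(x),0,0)]$ embeds $V$ in $B(\R)$. Its normal bundle is of the form $\nu\oplus\R^2$, and $\widetilde F|_V$ is $F$ with the trivial action.

\begin{Step}
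We cut out two copies of $V$ by a $\mathcal{C}^\infty$ section of an algebraic bundle.
\end{Step}

Choose a Grassmannian $\Gamma$ with tautological bundle $S$, and a $\mathcal{C}^\infty$ map $V\to\Gamma(\R)$ along which $S$ pulls back to $\nu$. Set $Z:=B\times\Gamma$ and $\overline Z:=\overline B\times\Gamma$, and view $V$ as a submanifold of $Z(\R)$. Define
$$N_0:=S\oplus T_\Gamma,\qquad\Lambda:=K_Z\otimes\det(N_0),\qquad N:=N_0\oplus\Lambda\oplus\Oc_Z.$$
The normal bundle of $V$ in $Z(\R)$ is $N_0(\R)|_V\oplus\R^2$. Hence $\Lambda(\R)|_V\simeq\det(T^*V)$, which is trivial, and this normal bundle is isomorphic to $N(\R)|_V$. Note also that $K_Z\otimes\det(N)=\Lambda^{\otimes 2}$.

Use coordinates $(y,t)$ on a tubular neighborhood of $V$, where $y\in(N_0\oplus\Lambda)(\R)|_V$ and $t\in\R$. On the compact tube $\Delta:=\{|y|^2+t^2\leq 2\}$, the section $(y,|y|^2+t^2-1)$ of $N(\R)$ vanishes transversally along the two copies $\{y=0,\ t=\pm1\}$ of $V$. Extend its last component by $1$ to the rest of $\overline Z(\R)$.

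\begin{Step}
We approximate this section by an algebraic one.
\end{Step}

Let $H$ be a very ample line bundle on $\overline Z$, and let $h$ be the sum of the squares of a basis of its sections. The affine open subset $\{h\neq0\}$ contains $\overline Z(\R)$. Extend $\Lambda$, and hence $N$, to a coherent sheaf on $\overline Z$. Over $\{h\neq 0\}$, this sheaf is generated by its sections. By the Weierstrass approximation theorem, for all $a\gg0$, there is a section $f\in\Hr^0(\overline Z,N\otimes H^{\otimes 2a})$ such that $f/h^a$ is $\mathcal{C}^1$-close on $\Delta$ to the section of Step 2, and has positive last component on $\overline Z(\R)\setminus\mathrm{int}(\Delta)$. Its real zero locus is then isotopic in $Z(\R)$ to the two copies of $V$.

These conditions on $f$ are open, so we may take $f$ to be general. We may also assume that $N\otimes H^{\otimes 2a}$ is globally generated. The vector bundle $N_0\oplus\Oc$ on $\overline Z$ has rank $\dim(Z)-d-1>\dim(\overline Z\setminus Z)$, so the corresponding components of $f$ have no common zero on $\overline Z\setminus Z$. The zero locus $X\subset Z$ of $f$ is thus projective. It is smooth of dimension $d$ by Bertini's theorem. Property (ii) holds by construction, and (i) follows from the adjunction formula, since $K_Z\otimes\det(N\otimes H^{\otimes 2a})$ is a square.
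\end{proof}

\subsection{Divisibility of signatures}

Let $\alpha(n)$ be the sum of the binary digits of $n$.

\begin{thm}\label{thdivisible}
Fix $k\geq 2$. There exists a smooth projective geometrically connected variety $X$ of dimension $2k$ over $\R$ whose real locus has two components, such that the two signatures of any element of $\Wr(X)$ are congruent modulo $2^{2k-1-\alpha(k-1)}$.
\end{thm}

\begin{proof}
Apply Proposition \ref{propmodel} to the pair $(V,F)$ of Lemma \ref{lemmanifold}. As $\dim(X)$ is even, $\sigma$ preserves the orientation of $X(\C)$. A square root of $K_X$ determines a spin structure on $X(\C)$, which is preserved by $\sigma$ if the square root is defined over $\R$. So $\sigma$ lifts to an automorphism $\hat\sigma$ of a spin structure, with $\hat\sigma^4=1$.

Let $\mathcal{E}$ be a virtual complex $G$-bundle on $X(\C)$, with eigenbundles $\mathcal{E}^\pm$ along $X(\R)$. The trace of $\hat\sigma$ on the index of the Dirac operator twisted by $\mathcal{E}$ lies in $\Z[i]$. The fixed locus $X(\R)$ has real codimension $2k$. By the Atiyah--Segal--Singer fixed point formula (\cite{AS}, see also \cite[Theorem 6.16]{BGV}), this trace equals
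\begin{equation}\label{index}
\frac{1}{2^k}\sum_{\pm}\varepsilon_\pm\int_{V_\pm}\ch(\mathcal{E}^+-\mathcal{E}^-)\,\theta_\pm.
\end{equation}
Here $\varepsilon_\pm$ is a fourth root of unity, $\theta_\pm\in\Hr^*(V_\pm,\Q)$ has constant term $1$, and neither depends on $\mathcal{E}$.

Let $q$ be a nondegenerate quadratic form over $X$, with signature $s_\pm$ on $V_\pm$. Take $\mathcal{E}:=E_q\otimes_\R(\widetilde F-\C^k)$. Since the lower Chern classes of $F$ are torsion, the class $\ch(F)-k=(-1)^{k-1}c_k(F)/(k-1)!$ is concentrated in top degree. So \eqref{index} gives
\begin{equation}\label{integrality}
\frac{\varepsilon_+s_++\varepsilon_-s_-}{2^k\,(k-1)!}\int_Vc_k(F)\in\Z[i].
\end{equation}
Recall that the integral is odd and that $k\geq 2$. For $q=\langle1\rangle$, we find that $4$ divides $\varepsilon_++\varepsilon_-$ in $\Z[i]$, so $\varepsilon_-=-\varepsilon_+$. For arbitrary $q$, it now follows from \eqref{integrality} that the $2$-adic valuation of $s_+-s_-$ is at least that of $2^k(k-1)!$, which is $2k-1-\alpha(k-1)$.

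In particular, no form has signatures $1$ and $0$, so $V_+$ and $V_-$ lie on the same connected component of $X$. This component is geometrically connected because it has real points. We replace $X$ with it.
\end{proof}

\begin{cor}\label{corlower}
Theorem \ref{C} holds.
\end{cor}

\begin{proof}
For $k\geq 2$, let $X_k$ be the variety of Theorem \ref{thdivisible}, and set $w_k:=2^{2k-1-\alpha(k-1)}$. As $2^{\alpha(k-1)}\leq k$, one has $w_k\geq 2^{2k-1}/k$.

To prove (i), take $X:=X_k$ if $d=2k$, and $X:=X_k\times\mathbb{P}^1$ if $d=2k+1$. In the second case, restrict forms to $X_k\times\{0\}$. In both cases, the cokernel of \eqref{global} has exponent at least $w_k\geq 2^{d-1}/d$. If $d-2$ is a power of $2$, then $\alpha(k-1)=1$ and $w_k=2^{d-2}$.

To prove (ii), choose $k$ with $d\in\{2k-1,2k\}$. By the Weierstrass and Bertini theorems, there exist an ample line bundle $H$ on $X_k$ and a section $b$ of $H^{\otimes 2}$ that is positive on $V_+$ and negative on $V_-$, and whose zero locus $D$ is smooth and geometrically connected. One has $D(\R)=\varnothing$. The section $b$ defines a form $\langle b\rangle$ on $H^{-1}$ that is nondegenerate over $X_k\setminus D$. As the normal bundle of $D$ is a square, localization and d\'evissage \cite{Gi} yield an exact sequence
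$$\Wr(X_k)\to\Wr(X_k\setminus D)\to\Wr(D).$$
If $s>0$ kills $\Wr(D)$, then $s\langle b\rangle$ extends to an element of $\Wr(X_k)$ with signatures $s$ and $-s$. Theorem \ref{thdivisible} then shows that $s\geq w_k/2\geq 2^{2k-2}/k\geq 2^{d-1}/d$. Take $Y:=D$ if $d$ is odd, and $Y:=D\times\mathbb{P}^1$ if $d$ is even.
\end{proof}

\subsection{Comparison with unramified forms}

We finally check that $\Wr(X)$ and $\Wr_{\mathrm{nr}}(X)$ can have very different signatures.

\begin{prop}\label{propquadrics}
Fix $d\geq 2$ and real numbers $0<\lambda_0<\dots<\lambda_d$. Let $X\subset\mathbb{P}^{d+2}_\R$ be the smooth variety with equations $x_0^2=\sum_jy_j^2$ and $x_1^2=\sum_j\lambda_jy_j^2$. The cokernel of the signature morphism has order at most $4d$ on $\Wr_{\mathrm{nr}}(X)$, and at least $2^{d/2}$ on $\Wr(X)$.
\end{prop}

\begin{proof}
The real locus has two components, distinguished by the sign of $x_0x_1$. Choose $a$ with $d<2^a\leq 2d$. The Pfister form $2^a\langle1\rangle$ is isotropic, hence hyperbolic, over the function field of each component of $\{x_0x_1=0\}$. So $2^a\langle1,-x_0/x_1\rangle$ is unramified. Its signatures are $0$ and $2^{a+1}\leq 4d$, which proves the first assertion.

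The points
$$[x_0:x_1:y_0:\dots:y_d]=\big[\sqrt{1-|v|^2}:t:1:iv_1:\dots:iv_d\big],$$
for $(t,v)\in\R\times\R^d$ with $t^2+\sum_{j\geq1}\lambda_jv_j^2=\lambda_0$, form a sphere in $X(\C)$ on which $\sigma$ acts by $v\mapsto-v$. Its two poles lie in different components of $X(\R)$. Let $q$ be a nondegenerate quadratic form over $X$, with $n_+$ and $n_-$ negative eigenvalues at the two poles. Each hemisphere contracts equivariantly to its pole. Comparing the two resulting descriptions of $E_q$ on the equator gives $(n_+-n_-)(\xi-1)=0$ in $\mathrm{KO}(\mathbb{P}^{d-1}(\R))$, where $\xi$ is the tautological line bundle. By \cite[Theorem 7.4]{Ad}, the order of $\xi-1$ is $2^\varphi$, where $\varphi\geq d/2-1$ is the number of integers $0<j<d$ congruent to $0$, $1$, $2$ or $4$ mod $8$. The two signatures of $q$ differ by $2(n_+-n_-)$, so they are congruent modulo $2^{\varphi+1}\geq 2^{d/2}$.
\end{proof}

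\end{document}
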